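# Screened Tunneling in Vortex-Bright Soliton Dipoles: Existence, Symmetry Breaking and Stability in the Thomas-Fermi Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex-bright soliton dipoles with a small bright population are studied in the full two-component Gross-Pitaevskii system, in an isotropic harmonic trap at large chemical potential. We construct the in-phase, out-of-phase and asymmetric dipoles and show that locally there are no others. We determine their spectral stability outside an asymptotically narrow window around the bifurcation point. The usual treatment of the vortices as a frozen double well turns out to fail at leading order. The cores deform and screen the bright self-interaction, replacing $g_2$ by $g_2-S/g_1$, where $S\in(0,1)$ is fixed by a radial problem. This yields the asymptotically exact symmetry-breaking threshold. If $g_1g_2<S$, the in-phase dipole breaks symmetry and the out-of-phase dipole remains stable, although all interactions are repulsive.

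## I. Introduction

Dark solitons and vortices are the basic nonlinear excitations of repulsive Bose-Einstein condensates [1]. In a trap, a vortex and an antivortex can form a stationary dipole, whose size and oscillation frequency are known from point-vortex models and computations [2].

A second component can occupy the density dips of such states. This produces dark-bright solitons in one dimension [3] and vortex-bright (VB) solitons in two [4]. The latter have been observed [5] and are now often called massive vortices [6].

Pola, Stockhofe, Kevrekidis and Schmelcher [7] found numerically that a dipole can carry two bright solitons, either in phase (IP) or out of phase (OOP). The OOP state loses stability to asymmetric dipoles as the bright atom number $N_2$ grows. Freezing the vortex component and applying the two-mode theory of [8], they predicted the threshold

$$N_{2cr}^{\rm frozen}=\frac{\Delta\omega}{(3B-A_1)g_2}. \tag{1}$$

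Here $\Delta\omega$ is the tunnel splitting, and $B=\int u_e^2u_o^2$, $A_1=\int u_o^4$ involve the even and odd modes of the double well. They expected freezing to be valid when the vortex component is heavily populated.

Bellettini, Richaud and Penna [9] later found Josephson dynamics between co-rotating vortices; see [10] for larger arrays. Their model also freezes the vortices, and at larger populations it needs a fitted reduction of the on-site interaction. Rigorous symmetry-breaking results exist for prescribed double wells [11]. We know of none for wells formed by free vortices.

Our aim is to solve the coupled problem in the Thomas-Fermi limit. The bright atoms change the vortex density by $O(N_2)$, which is the order of their own mean field. The result is an induced attraction, of the kind familiar in uniform mixtures [12]. We compute it and prove that it changes the threshold (1) and can reverse the roles of the two branches.

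Section II gives the model and the result. Section III constructs the empty dipole and its double well. Section IV treats screening, the bifurcation and the spectrum, and Section V concludes. We use the energy splitting of [13], an exponential phase correction in the spirit of [14], single-vortex coercivity [15,16], inner variations as in [17], and Krein signature counting as in [18]. The same equations describe two incoherent beams in a defocusing graded-index medium, so the result applies there too.

## II. Model Setup

As in [7], we consider

$$i\partial_t\psi_j=\Big[-\tfrac12\Delta+\tfrac12\Omega^2|x|^2+g_j|\psi_j|^2+|\psi_{3-j}|^2\Big]\psi_j,\qquad j=1,2,$$

on $\mathbb R^2\cong\mathbb C$, with $g_1,g_2>0$ and chemical potentials $\mu_1,\mu_2$. Measure length, time and fields in units of $\sqrt{2\mu_1}/\Omega$, $1/\mu_1$ and $\sqrt{\mu_1/g_1}$. Stationary states then solve

$$\begin{aligned}-\varepsilon^2\Delta u+(|x|^2+|u|^2+\beta|v|^2)u&=u,\\ -\varepsilon^2\Delta v+(|x|^2+\beta|u|^2+\gamma|v|^2)v&=\lambda v,\end{aligned} \tag{2}$$

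where $\varepsilon=\Omega/2\mu_1$, $\beta=1/g_1$, $\gamma=g_2/g_1$ and $\lambda=\mu_2/\mu_1$.

Write $\ell=\ln(1/\varepsilon)$, $a\cdot b=\operatorname{Re}\bar ab$ and $\langle a,b\rangle=\varepsilon^{-2}\int a\cdot b$. The bright mass is $m=\langle v,v\rangle=2g_1N_2$. We work in $\Sigma=\{u\in H^1:|x|u\in L^2\}$. Solutions of (2) are the critical points at fixed $m$ of

$$\mathcal E=\frac1{2\varepsilon^2}\int \varepsilon^2(|\nabla u|^2+|\nabla v|^2)+(|x|^2-1)|u|^2+|x|^2|v|^2+\tfrac12|u|^4+\beta|uv|^2+\tfrac\gamma2|v|^4 .$$

Let $\mathcal Q$ be the Hessian of $\mathcal E-\lambda m/2$, and let $\mathcal J(U,U')=\langle iU,U'\rangle$. The Bogolyubov-de Gennes (BdG) problem for perturbations $e^{\nu t}U$ is

$$\mathcal Q(U,\cdot)=\nu\,\mathcal J(U,\cdot) \tag{3}$$

on the complexified space, whose imaginary unit we write as $\mathrm i$. Its spectrum is discrete. A state is *spectrally stable* if no eigenvalue has $\operatorname{Re}\nu>0$.

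The building block is a single vortex $W=f(r)e^{i\arg x}$, solving $\Delta W+(1-|W|^2)W=0$. Its profile increases from $f\sim cr$ to $1$, with $1-f^2=O(r^{-2})$, $f'=O(r^{-3})$ and $\int_{\mathbb R^2}(1-f^2)^2=2\pi$ [19].

Let $h>0$ be the normalized ground state of $-\Delta+\beta f^2$, with eigenvalue $e_0<\beta$. It exists because every attractive well binds in two dimensions. On radial functions set $L=-\Delta+r^{-2}+3f^2-1$ and $\mathcal K=2fL^{-1}f$, and define

$$I=\int h^4,\qquad S=\frac1I\int h^2\,\mathcal K(h^2),\qquad \kappa=(\gamma-\beta^2S)I. \tag{4}$$

The screening fraction $S$ depends only on $g_1$.

**Proposition.** *One always has $0<S<1$. For the rubidium value $g_1=1.03$ used in [7], $0.1<S<0.96$.*

*Proof.* The operator $L-2f^2$ annihilates $f>0$, and $f\notin L^2$. Hence $L>2f^2$, so $0<\mathcal K<1$.

Scaling the vortex equation gives $L(rf')=2(1-f^2)f$. For $g=1-f^2$ we therefore have $\mathcal Kg=rff'$ and $\int g\mathcal Kg=\frac12\int g^2=\pi$.

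The inequality $\cosh^2t-t\coth t\ge2t^2/3$ shows that $\tanh kr$, with $k^2=3/8$, is a supersolution of the profile equation. Thus $f\le\tanh kr$. The trial function $\operatorname{sech}kr$ then gives, at $\beta=1/1.03$,

$$E_b:=\beta-e_0\ge\beta c_*-\tfrac38(1-c_*)>0.198,\qquad c_*=\tfrac23-\tfrac1{6\ln2}.$$

Let $E_k=\int|\nabla h|^2$, and let $\alpha$ be the $L^2$ angle between $h^2$ and $g$. Nasibov's inequality $\int h^4\le\frac{16}{27\pi}\int h^2\int|\nabla h|^2$ [20] yields

$$E_b+E_k=\beta\int gh^2\le\beta\sqrt{32E_k/27}\,\cos\alpha .$$

This forces $E_k>0.0576$ and $\cos^2\alpha>0.7$.

The virial identity reads $\int h^2\mathcal Kg=E_k/\beta$. By Cauchy-Schwarz, $S\ge E_k^2/(\pi\beta^2I)\ge27E_k/(16\beta^2)>0.1$.

Under the isometry $\mathcal K^{1/2}\oplus(1-\mathcal K)^{1/2}$, the vectors $g$ and $h^2$ make angles $\pi/4$ and $\arccos\sqrt S$ with the first summand. Hence $S\le\cos^2(\pi/4-\alpha)<\frac12+\sqrt{0.21}<0.96$. ∎

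**Theorem.** *Assume $g_1g_2\ne S$ and $e_0<1$; the latter is automatic if $g_1\ge1$. There are $K,c_0>0$ such that the following holds for each fixed $\Lambda>1$ and all sufficiently small $\varepsilon$.*

*(a) System (2) has a solution $(u_0,0)$ with opposite unit vortices at $x\approx\pm d$, where $d=(1+o(1))/\sqrt{2\ell}$. The operator $H=-\varepsilon^2\Delta+|x|^2+\beta|u_0|^2$ has exactly two eigenvalues $\lambda_e<\lambda_o$ below $e_0+2c_0$. Their difference $\delta=\Delta\omega/\mu_1$ satisfies*

$$\ln\frac1\delta=(1+o(1))\frac{\sqrt{2(\beta-e_0)}}{\varepsilon\sqrt\ell}. \tag{5}$$

*(b) Let $0<m\le\varepsilon^K$, and consider the solutions of mass $m$ with $\|u-u_0\|_\Sigma\le\varepsilon^{K/2}$ and $\lambda\le e_0+c_0$. Up to constant phases and rotation, they consist of one IP dipole, one OOP dipole and, precisely when $m>m_c$, one mirror pair of asymmetric dipoles. The threshold is $m_c=(1+o(1))\delta/|\kappa|$, that is,*

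$$N_{2cr}=\frac{(1+o(1))\,\Delta\omega}{(3B-A_1)\,|g_2-S/g_1|}. \tag{6}$$

*The asymmetric pair has population imbalance $\pm\sqrt{1-(m_c/m)^2}+o(1)$. It is born in a pitchfork whose parent is the OOP branch if $g_1g_2>S$, and the IP branch if $g_1g_2<S$.*

*(c) The symmetric branch that is not the parent is spectrally stable for all these $m$. The parent is spectrally stable for $m\le m_c/\Lambda$. For $m\ge\Lambda m_c$, the parent has exactly one unstable eigenvalue, which is real, and the asymmetric dipoles are spectrally stable. For bounded $m/m_c$, the tunneling eigenvalue satisfies*

$$\nu^2=o(\delta^2)+\begin{cases}-\delta(\delta+\kappa m)&\text{(IP)},\\-\delta(\delta-\kappa m)&\text{(OOP)},\\ \delta^2-\kappa^2m^2&\text{(asymmetric)}.\end{cases} \tag{7}$$

By (5), the range $m\le\varepsilon^K$ extends exponentially far beyond $m_c$. For the couplings of [7], $g_1g_2=0.9991>S$. The theorem thus proves the OOP symmetry breaking seen there, in the limit $\varepsilon\to0$. It also shows that the true threshold exceeds (1) by a factor whose limit is larger than $1.11$.

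## III. The Vortex Dipole and Its Double Well

Below, $C,c,\sigma$ are positive constants independent of $\varepsilon$, which may change from line to line. We write $a\lesssim b$ if $|a|\le C_t\varepsilon^{-t}b$ for every $t>0$. A quantity is *tame* if it is $O(\varepsilon^{-C})$, and *negligible* if it is smaller than every power of $\varepsilon$. The radial cutoff $\chi$ equals $1$ for $|x|\le\frac14$ and is supported in $|x|<\frac12$.

### A. An approximate dipole

Let $\eta>0$ be the one-component ground state and $\rho=\eta^2$. By [21], $|\rho-(1-|x|^2)_+|\le C\varepsilon^{1/3}$. Moreover $\eta-\sqrt{1-|x|^2}=O(\varepsilon^2)$ in $C^1$ on compact subsets of the unit disc, and the equation then gives convergence in $C^2$. Rearrangement shows that $\rho$ decreases radially. The radial equation gives $\rho'\le-2\rho/\varepsilon$ for $|x|\ge\frac32$.

For $u=\eta w$, the energy $\mathcal E(u,0)$ equals a constant plus

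$$F(w)=\frac12\int\rho|\nabla w|^2+\frac1{4\varepsilon^2}\int\rho^2(1-|w|^2)^2 .$$

The norm $|\varphi|_\rho^2=\int\rho(|\nabla\varphi|^2+|\varphi|^2)$ is tamely equivalent to $\|\eta\varphi\|^2_\Sigma$. It satisfies

$$\|\eta\varphi\|_q\le C_q|\varphi|_\rho\quad(2\le q<\infty),\qquad \int(|x|^2-1)_+\rho|\varphi|^2\le C\varepsilon^{1/3}|\varphi|_\rho^2. \tag{8}$$

For the first bound, apply $\|g\|_2\le\|\nabla g\|_1$ to $g=|\eta\varphi|^k$. Away from the origin, integrate the term containing $|\nabla\eta^k|=-(\eta^k)'$ by parts. This gives $\|\eta\varphi\|_{2k}^k\le C\|\eta\varphi\|_{2k-2}^{k-1}|\varphi|_\rho$, and induction applies. The second bound follows by testing the equation for $\eta$ with $\eta|\varphi|^2$.

Let $\frac14\le\ell d^2\le1$, $r_\pm=|x\mp d|$, $r=\min r_\pm$ and $\varepsilon_d=\varepsilon/\eta(d)$. Put

$$w_d=Ae^{i\Theta},\qquad A=1-\chi+\chi f(r_+/\varepsilon_d)f(r_-/\varepsilon_d),\qquad \Theta=\Theta_0+\vartheta .$$

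Here $\Theta_0=\arg(x-d)-\arg(x+d)$, and $\vartheta$ is the finite-energy function, odd in $x_2$, for which $\operatorname{div}(\rho\nabla\Theta)=0$.

We have $|\nabla\Theta_0|=2d/(r_+r_-)$, so $|\nabla\rho\cdot\nabla\Theta_0|\le Cd/r$ in the interior. Split test functions with $\chi$ and use the Poincaré inequality on circles. The Lax-Milgram lemma then gives $\vartheta$, with $\int\rho|\nabla\vartheta|^2\le Cd^2$. For every $t>0$,

$$|\nabla\vartheta|\le C_t\,d\,r^{-t}\quad(|x|\le\tfrac12),\qquad |\nabla\Theta|\le Cd/|x|\quad(|x|\ge\tfrac14). \tag{9}$$

The first bound follows from interior $W^{2,q}$ estimates with $q<2$ and gradient estimates on balls of radius $r/2$.

For the second, let $\varrho=|x|$. The Fourier coefficients of $\Theta$ solve $(\varrho\rho\Theta_k')'=k^2\rho\Theta_k/\varrho$. Finite energy makes $|\Theta_k|$ decreasing, with zero flux at infinity. Since $\int_\varrho^\infty\rho\le C\rho(\varrho)$, we get $|\Theta_k'|\le Ck^2|\Theta_k(\frac14)|/\varrho^2$. The sum over $k$ is $O(d)$ by interior estimates for the angular derivatives, which solve the same equation.

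Write $F'(w_d)=\rho(R_1+iR_2)w_d$, where

$$R_1=-\frac{\operatorname{div}(\rho\nabla A)}{\rho A}+|\nabla\Theta|^2-\frac{\rho(1-A^2)}{\varepsilon^2},\qquad R_2=-2\nabla\ln A\cdot\nabla\Theta .$$

For $|x|\le\frac12$, the equation for $f$ and (9) give

$$|R_1|\le C_td^{-2}r^{-1-t},\qquad |R_2|\le C_td^{-1}\varepsilon^2r^{-1-t}(r+\varepsilon)^{-2}.$$

Outside this disc, $|R_1|\le C|x|^{-2}$ and $R_2=0$. Introduce the norm

$$\|\varphi\|^2=|\varphi|_\rho^2+\varepsilon^{-2}\|\rho\,w_d\cdot\varphi\|_2^2 .$$

On $r>\varepsilon$, pair $R_1$ with the second term of this norm. For the remaining terms use Hölder's inequality and (8) with large $q$. This gives

$$F'(w_d)\varphi\lesssim\varepsilon\|\varphi\|,\qquad \int\rho|R_2||\varphi|^2\lesssim\varepsilon\|\varphi\|^2,\qquad \|R_1\|_{3/2}+\|R_2\|_{3/2}\lesssim1. \tag{10}$$

### B. Coordinates adapted to the phase

An additive correction of $w_d$ has cubic terms of size $\varepsilon^{-1}$, slightly too large for (10). We therefore exponentiate the smooth part of the phase.

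Let $\tau=\varepsilon^{1/10}$ and $g=iw_d\cdot\varphi$. Let $\theta$ be the radial mollification at scale $\tau$ of $g\mathbf 1_{|x|<1-2\tau}$. Set

$$\xi=\varphi-i\theta w_d,\qquad \Phi(\varphi)=e^{i\theta}(w_d+\xi),\qquad G=F\circ\Phi .$$

On the mollifying balls, $\rho\ge\tau$ and $\rho$ varies by a bounded factor. Hence $\|\eta\theta\|_q\le C_q|\varphi|_\rho$ and $\|\theta\|_{W^{1,\infty}}\le C\varepsilon^{-1/4}\|\eta\varphi\|_2$. The gain is

$$\|\eta\xi\|_q\le C\varepsilon^{\sigma}\|\varphi\|\qquad(2\le q\le6). \tag{11}$$

To see this, write $\xi=(1-A^2)\varphi+(w_d\cdot\varphi)w_d+(g-\theta)iw_d$ and consider three regions.

- On $|x|<1-3\tau$, this identity gives $\|\eta\xi\|_1\lesssim\tau\|\varphi\|$.
- On $1-3\tau<|x|<1+\tau$, the small area gives $\|\eta\xi\|_1\le C\tau^{1/2}\|\varphi\|$.
- On $|x|>1+\tau$, (8) gives $\|\eta\xi\|_2^2\le C\varepsilon^{1/3}\tau^{-1}\|\varphi\|^2$.

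Interpolation with (8) proves (11).

Since $w_d\cdot\xi=w_d\cdot\varphi$, the functional $G$ is the quartic polynomial

$$G=\frac12\int\rho|(\nabla+i\nabla\theta)(w_d+\xi)|^2+\frac1{4\varepsilon^2}\int\rho^2\big(A^2-1+2w_d\cdot\varphi+|\xi|^2\big)^2 .$$

By (11), its cubic and quartic parts have norms $O(\varepsilon^{-1+2\sigma})$ and $O(\varepsilon^{-2+4\sigma})$, for small $\sigma$. Also $G'(0)=F'(w_d)$ and

$$G''(0)[\varphi,\varphi]=F''(w_d)[\varphi,\varphi]+F'(w_d)(2i\theta\xi-\theta^2w_d).$$

Define $Q_0(\varphi)=F''(w_d)[\varphi,\varphi]-\int\rho R_1|\varphi|^2$. Its difference from $G''(0)$ is at most $C\int\rho(|R_1|+|R_2|)|\xi|(|\varphi|+|\theta|)$. By (10) and (11), after decreasing $\sigma$,

$$G''=Q_0+O(\varepsilon^\sigma)\qquad\text{on the ball }\|\varphi\|\le\varepsilon^{1-\sigma}. \tag{12}$$

### C. Coercivity

We use Proposition 1.3 of [16], which refines [15]. There are $c>0$ and $R_0>5$ with the following property. Let $\varphi=W\zeta\in H^1$ have compact support and satisfy $\int_{r<R_0}\partial_jW\cdot\varphi=0$ for $j=1,2$, and $\int_{R_0/2<r<R_0}\operatorname{Im}\zeta=0$. Then

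$$\int|\nabla\varphi|^2-(1-f^2)|\varphi|^2+2(W\cdot\varphi)^2\ge c\|\varphi\|_{H^1(r<10)}^2+c\int_{r>5}|\nabla\zeta|^2+(\operatorname{Re}\zeta)^2 . \tag{13}$$

The third condition can be arranged by adding a multiple of $iW$ with a distant logarithmic cutoff. This changes the left side by an arbitrarily small amount.

Now write $\varphi=w_d\zeta$ with $\zeta=\zeta_1+i\zeta_2$, and define the seminorm

$$[\varphi]^2=\int_{r>\varepsilon}\rho\Big(|\nabla\zeta|^2+\frac{\rho\zeta_1^2}{\varepsilon^2}\Big)+\sum_\pm\min_{t\in\mathbb R}\int_{r_\pm<2\varepsilon}|\nabla(\varphi-itw_d)|^2+\frac{|\varphi-itw_d|^2}{\varepsilon^2}.$$

Let $W_+=W((x-d)/\varepsilon_d)$ and $W_-=\overline W((x+d)/\varepsilon_d)$. Let $Y$ be the subspace defined by the five conditions

$$\int_{r_\pm<R_0\varepsilon_d}\partial_jW_\pm\cdot(W_\pm\zeta)=0\quad(j=1,2),\qquad \int_{1/4<|x|<1/2}\zeta_2=0. \tag{14}$$

**Lemma 1.** *For $\varphi\in Y$, one has $\|\varphi\|\lesssim[\varphi]$ and $Q_0(\varphi)\ge c[\varphi]^2$.*

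*Proof.* On the disc $|x|<\frac12$ with the two cores removed, the Poincaré-Sobolev inequality gives $\|\zeta\|_q\le C_q[\varphi]$, uniformly in $\varepsilon$. So $\int|\zeta|^2/r^2\lesssim[\varphi]^2$ there, and the two minimizing constants $t$ are $\lesssim[\varphi]$. Outside this disc use the radial Hardy inequality, valid because $\int_\varrho^\infty\rho(s)s\,ds\le C\varrho\rho(\varrho)$. This proves the first claim.

There are of order $\ell$ dyadic radii $t\in[\varepsilon^{2/3},\varepsilon^{1/3}]$. Choose one for which the annuli $t<r_\pm<2t$ contribute at most $C[\varphi]^2/\ell$ to $[\varphi]^2$. Let $c_\pm$ be the means of $\zeta_2$ on these annuli, and let $\chi_\pm$ cut off across them. Put

$$\varphi_\pm=\chi_\pm(\varphi-ic_\pm w_d),\qquad \varphi_0=\varphi-\varphi_+-\varphi_- .$$

By the Poincaré inequality, each piece has squared seminorm $O([\varphi]^2/\ell)$ on the annuli.

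On $r_\pm<2\varepsilon^{1/3}$, the form $Q_0(w_d\zeta)$ equals $\rho(d)$ times the single-vortex form of $W_\pm\zeta$, up to $O(\varepsilon^\sigma)\|w_d\zeta\|^2$. Indeed, $\rho-\rho(d)=O(r)$, the factor $w_d/W_\pm$ has gradient $O(d^{-1}r^{-1/10})$, and the remaining potentials are $O(\varepsilon^\sigma)$ in $L^{3/2}$. So (13) gives $Q_0(\varphi_\pm)\ge c[\varphi_\pm]^2-C\varepsilon^\sigma\|\varphi\|^2$.

For the terms involving $\varphi_0$, integration by parts gives

$$Q_0(w_d\zeta)=\int\rho A^2\Big(|\nabla\zeta|^2+\frac{2\rho A^2}{\varepsilon^2}\zeta_1^2+4\zeta_1\nabla\Theta\cdot\nabla\zeta_2-2R_2\zeta_1\zeta_2\Big).$$

This holds in polarized form whenever one argument has $\zeta$ equal to an imaginary constant near each core.

The $R_2$ term is controlled by (10). On $r>t$, $|x|<\frac12$, the mixed term is $O(\varepsilon/t)$ times the positive terms. On $|x|>\frac12$ it is controlled by (11), because $\zeta_1=w_d\cdot\xi$ there. Thus $Q_0(\varphi_0)\ge c[\varphi_0]^2$ and $Q_0(\varphi_0,\varphi_\pm)=O([\varphi]^2/\ell)$, both up to $O(\varepsilon^\sigma)\|\varphi\|^2$. Adding these estimates and using the first claim finishes the proof. ∎

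### D. The exact dipole

The construction commutes with the reflections

$$\Pi_1\varphi=\varphi(-x_1,x_2),\qquad \Pi_2\varphi=\bar\varphi(x_1,-x_2),$$

which fix $w_d$. On invariant functions, (14) reduces to one condition $Z(\varphi)=0$. We take $Z$ invariant; it is uniformly bounded on $L^2(\rho)$.

By (10), (12) and Lemma 1, the contraction principle gives an invariant critical point $\varphi_d$ of $G|_Y$. It is continuous in $d$, and $\|\varphi_d\|\lesssim\varepsilon$. Set

$$w=\Phi(\varphi_d),\qquad \tilde\varphi=\Phi'(\varphi_d)\varphi=e^{i\theta_d}(\varphi+i\theta\xi_d).$$

Using $w\cdot\tilde\varphi=w_d\cdot\varphi+\xi_d\cdot\xi$, we obtain

$$\begin{aligned}|w-w_d|_\rho+\varepsilon^{-1}\|\rho(|w|^2-A^2)\|_2&\lesssim\varepsilon^{3/4},\\ |\tilde\varphi-\varphi|_\rho+\varepsilon^{-1}\|\rho(w\cdot\tilde\varphi-w_d\cdot\varphi)\|_2&\le\varepsilon^\sigma\|\varphi\|.\end{aligned} \tag{15}$$

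The map $\varphi\mapsto\tilde\varphi$ is also within $\varepsilon^\sigma$ of the identity in $|\cdot|_\rho$ and in $L^2(\rho)$. We may therefore replace $(w,\tilde\varphi)$ by $(w_d,\varphi)$ in the integrals below.

For a compactly supported vector field $X$,

$$P_X(w):=F'(w)(X\cdot\nabla w)=\frac12\int\rho B_X(\nabla w,\nabla w)-\frac1{4\varepsilon^2}\int\operatorname{div}(\rho^2X)(1-|w|^2)^2, \tag{16}$$

where $B_X=\nabla X+\nabla X^T-\rho^{-1}\operatorname{div}(\rho X)\,\mathrm{Id}$. We evaluate such integrals with three facts about $w_d$.

- Each disc $r_\pm<d/\ell$ carries $\int|\nabla w_d|^2=2\pi\ell+O(\ln\ell)$.
- Elsewhere in $|x|<\frac12$, one has $|\nabla w_d|\le Cd/(r_+r_-)$.
- The density $\varepsilon^{-2}\rho^2(1-A^2)^2$ has mass $2\pi+o(1)$ in each disc $r_\pm<\varepsilon^{1/2}$, and mass $O(\varepsilon)$ outside.

For $X=\chi x$ these give $P_X(w)=4\pi\ell d^2-2\pi+o(1)$. Hence $P_X(w)=0$ at some $d$ with $2\ell d^2\to1$. We fix this $d$.

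The Lagrange equation is $F'(w)\tilde\varphi=\mu Z(\varphi)$, so $w\in H^2_{\rm loc}$. Take $\tilde\varphi=X\cdot\nabla w$. Then $|Z(\varphi)|\ge cd$, and therefore $\mu=0$.

Thus $u_0=\eta w$ is an exact solution. It satisfies $|u_0|\le1$, has tame derivatives and has an exponentially small tail in $|x|>2$. By (15), its rescalings at $\pm d$ converge to $W$ and $\overline W$ up to phases. Its Hessian $Q=F''(w)$ obeys $Q(\tilde\varphi)=Q_0(\varphi)+O(\varepsilon^\sigma)\|\varphi\|^2$.

### E. Motion of the cores

Let $\chi_0(r)$ be a logarithmic cutoff, equal to $1$ for $r<\varepsilon^{1/2}$ and to $0$ for $r>\varepsilon^{1/4}$, with $|r\chi_0'|\le C/\ell$. Put $T_j=X_j\cdot\nabla w$, where

$$X_1=\chi,\qquad X_2=i\chi,\qquad X_3=\frac1d\Big(\chi x-\sum_\pm\chi_0(r_\pm)(x\mp d)\Big),\qquad X_4=\frac{ix}d .$$

These fields translate, stretch and rotate the pair. The parities of $T_1,\dots,T_4$ under $(\Pi_1,\Pi_2)$ are $(-,+)$, $(+,-)$, $(+,+)$ and $(-,-)$, so they are $Q$-orthogonal. The symmetry modes $iw$ and $T_4$ lie in $\ker Q$.

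The vectors $(X_j(d),X_j(-d))$ form an orthogonal basis of $\mathbb R^4$. Evaluating (14) therefore shows that every perturbation is uniquely, and with tame bounds,

$$\alpha_0iw+\sum_j\alpha_jT_j+\tilde y,\qquad y\in Y. \tag{17}$$

Let $J(\varphi,\varphi')=\int\rho\,i\varphi\cdot\varphi'$.

**Lemma 2.** *For $y,y'\in Y$,*

$$Q(T_1)\sim Q(T_2)\sim-4\pi\ell,\qquad Q(T_3)\sim-8\pi\ell,\qquad |Q(T_j,\tilde y)|\le C[y],$$

$$J(T_1,T_4),\ J(T_3,T_2)\to2\pi,\qquad |J(T_j,\tilde y)|\le\varepsilon^\sigma[y],\qquad |J(\tilde y,\tilde y')|\le\varepsilon^\sigma[y][y'].$$

*Proof.* Since $w$ is critical, $Q(X\cdot\nabla w)$ is the second derivative at $t=0$ of $F(w\circ(\mathrm{id}+tX)^{-1})$. With $N=\mathrm{Id}+t\nabla X$, this function equals

$$\frac12\int\rho(x+tX)|\nabla w\,N^{-1}|^2\det N+\frac1{4\varepsilon^2}\int\rho^2(x+tX)(1-|w|^2)^2\det N .$$

For $j\le3$, the term $\frac12\int\nabla^2\rho(X_j,X_j)|\nabla w|^2$ equals $-4\pi\ell+o(\ell)$. The potential term, the mixed term and the region where $\chi$ varies contribute $O(1)$.

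Elsewhere $N$ is conformal, except for $j=3$ on the annuli where $\chi_0$ varies. There the map preserves the polar angle and multiplies the ratio of the radii by $1+t/d$. The Dirichlet energy of the two phase windings changes by $2\pi\ln(1+t/d)$, whose second derivative is $-2\pi/d^2\sim-4\pi\ell$. This gives the diagonal values.

Next, $Q(T_j,\tilde y)=P_{X_j}'(w)\tilde y$. The integrand of (16) is invariant under constant phases, and $|\nabla w_d|\le C/\varepsilon$. By Cauchy-Schwarz,

$$|P_X'(w_d)y|^2\le C[y]^2\int|B_X|^2|\nabla w_d|^2+\varepsilon^{-2}|\operatorname{div}(\rho^2X)|^2(1-A^2)^2 .$$

We have $|B_X|\le C|x|$ for $j=1,2$ and $|B_X|\le C|x|^2/d$ for $j=3$. All three fields are constant on each disc $r_\pm<\varepsilon^{1/2}$. So the integral is $O(1+\ell d^2)=O(1)$.

Finally, $J(T_j,T_k)=\int\rho\det(X_j,X_k)\det\nabla w$, and the Jacobian has mass $\pm\pi+o(1)$ in the two cores. The remaining bounds follow from

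$$|i\varphi\cdot\varphi'|\le(1-A^2)|\varphi||\varphi'|+|w_d\cdot\varphi||\varphi'|+|\varphi||w_d\cdot\varphi'|,$$

together with (8), (11) and $\|\nabla A\|_{3/2}+\|(1-A^2)\nabla w_d\|_{3/2}\le C\varepsilon^{1/3}$. ∎

Fixing the atom number and the angular momentum leads to the space

$$\mathcal Z_0=\{\varphi:J(iw,\varphi)=J(T_4,\varphi)=0\}\big/\operatorname{span}(iw,T_4).$$

**Lemma 3.** *The kernel of $Q$ is $\operatorname{span}(iw,T_4)$, and $Q$ has a tame inverse on its complement. On the complexification of $\mathcal Z_0$, the Hermitian forms $Q-\mathrm i\omega J$ with $\omega=0,\ell,4\ell$ have tame inverses, and have $2,2,1$ negative directions respectively.*

*Proof.* Eliminating $y$ in (17) changes the block of $T_1,T_2,T_3$ by $O(1)$, while its diagonal entries have size $\ell$. This proves the first claim.

By parity, $T_2\in\mathcal Z_0$. So is $T_3-tw$, where $t\lesssim\varepsilon^{7/4}$ by (15) and the identity $2\int\rho\,w\cdot T_3=\int\operatorname{div}(\rho X_3)(1-|w|^2)$. Since $Q(w,\varphi)=2\varepsilon^{-2}\int\rho^2|w|^2w\cdot\varphi$, this correction does not affect Lemma 2.

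A complement of these two vectors in $\mathcal Z_0$ is given by $\alpha_2=\alpha_3=0$. There the constraint $J(T_4,\cdot)=0$ forces $\alpha_1=O(\varepsilon^\sigma)[y]$, so the form is at least $c[y]^2$.

The Schur complement on the two vectors has diagonal entries $-4\pi\ell$ and $-8\pi\ell$, and off-diagonal entries of modulus $2\pi\omega$, all up to $o(\ell)$. Its determinant is $4\pi^2(8\ell^2-\omega^2)+o(\ell^2)$, which gives the counts. ∎

### F. The double well

On $|x|\le2$, the function $|u_0|^2-\rho A^2$ is $C/\varepsilon$-Lipschitz and has $L^2$ norm $\lesssim\varepsilon^{7/4}$. It therefore tends to zero uniformly.

Hence the potential $V=|x|^2+\beta|u_0|^2$, rescaled at either core, tends to $\beta f^2$. On $r>R\varepsilon$ it is at least $\min(1,\beta)-CR^{-2}-o(1)$, which exceeds $e_0$ for large $R$.

By IMS localization, $H$ has one even and one odd eigenvalue tending to $e_0$, with a fixed gap above them. Their normalized eigenfunctions $h_e,h_o$ are positive for $x_1>0$ and even in $x_2$. By Agmon estimates they decay like $e^{-cr/\varepsilon}$.

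A smoothed version of $\operatorname{sign}(x_1)h_e$ is an odd quasimode with negligible error. So for $h_\pm=(h_e\pm h_o)/\sqrt2$, the product $h_+h_-$ is negligible. Also $h_\pm(\pm d+\varepsilon\,\cdot)\to h$ in $H^1$.

Green's formula on the half-plane gives

$$\big(\tfrac12+o(1)\big)\delta=\int_{x_1=0}h_e\,\partial_1h_o .$$

Let $k=\sqrt{\beta-e_0}$. Agmon estimates bound the right side above by $e^{-2(k-o(1))d/\varepsilon}$.

For $k'>k$ and large $R$, the function $e^{-k'r_+/\varepsilon}-e^{-k'd/\varepsilon}$ is a subsolution for both eigenvalue equations on $R\varepsilon<r_+<d$. Thus both eigenfunctions exceed $ce^{-k'd/\varepsilon}$ at $(\varepsilon,0)$. The Harnack and Hopf inequalities on the scale $\varepsilon$ give $\delta\ge ce^{-2k'd/\varepsilon}$. This proves (5) and part (a).

## IV. Screening, Symmetry-Breaking Bifurcations and Tunneling

### A. Response of the cores

Let $\mathcal L$ be the linearization of the first equation of (2) at $(u_0,0)$, so that $\langle\eta\varphi,\mathcal L\eta\varphi\rangle=Q(\varphi)$. The sources $u_0h_\pm^2$ are $\Pi_2$-even, hence orthogonal to its kernel.

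**Lemma 4.** *For $a,b\in\{+,-\}$,*

$$2\langle u_0h_a^2,\mathcal L^{-1}(u_0h_b^2)\rangle=SI\,\delta_{ab}+o(1).$$

*For the odd source $u_0(h_+^2-h_-^2)$, the limit is unchanged if the inverse is taken on $\mathcal Z_0$.*

*Proof.* Put $\Gamma_\pm(\varphi)=\varepsilon^{-2}\int\rho h_\pm^2\,w\cdot\varphi$. Then $|\Gamma_\pm(\tilde y)|\le C[y]$ on $Y$.

The radial function $p=L^{-1}(fh^2)$ is $O(r)$ at the origin and decays exponentially. Let $y_\pm=w_d\,(p/f)(r_\pm/\varepsilon_d)$, cut off radially at $r_\pm\sim\varepsilon^{1/2}$. Angular integration shows that $y_\pm\in Y$.

The single-vortex linearization maps $pe^{i\arg x}$ to $h^2W$. The local comparison in Lemma 1, in polarized form, and the $L^4$ convergence of the rescaled $h_\pm$ therefore give

$$Q(\tilde y_\pm,\tilde y)=\Gamma_\pm(\tilde y)+o(1)[y]\qquad(y\in Y).$$

So the response within $Y$ is $\Gamma_a(\tilde y_b)+o(1)$. This tends to $\delta_{ab}\int fh^2p=\frac12SI\delta_{ab}$.

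It remains to control displacements of the cores. For $j\le3$,

$$2\rho\,w\cdot T_j=\beta^{-1}X_j\cdot\nabla(V-|x|^2)-|w|^2X_j\cdot\nabla\rho .$$

With $\bar\lambda=(\lambda_e+\lambda_o)/2$, we have $Hh_\pm=\bar\lambda h_\pm-\frac\delta2h_\mp$. Multiply this by $X_j\cdot\nabla h_\pm$ and integrate. Since $\nabla X_j=0$ on $r<\varepsilon^{1/2}$, the integral $\int h_\pm^2X_j\cdot\nabla V$ is negligible. Hence $\Gamma_\pm(T_j)=O(1)$.

By Lemma 2, the $T_j$ then add only $O(1/\ell)$ to the response. In the sector $(-,+)$ of $\mathcal Z_0$, the component $y$ is free and $\alpha_1=O(\varepsilon^\sigma)[y]$. This gives the last claim. ∎

### B. The bifurcation

For real $v$, write

$$u=u_0+mu_1,\qquad v=\sqrt m\,\frac{n+n_\perp}{\sqrt{1+\langle n_\perp,n_\perp\rangle}},\qquad n=h_+\cos\alpha+h_-\sin\alpha,$$

with $u_1\perp\ker\mathcal L$ and $n_\perp\perp h_\pm$.

The equations $m^{-2}\partial_{u_1}\mathcal E=0$ and $m^{-1}\partial_{n_\perp}\mathcal E=0$ extend smoothly to $m=0$, with tame derivatives. At $m=0$ they are solved by

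$$u_1=-\beta\mathcal L^{-1}(u_0n^2),\qquad n_\perp=0. \tag{18}$$

Their linearization there is triangular. Its diagonal blocks, $\mathcal L$ and $H-\langle n,Hn\rangle$, have tame inverses on the respective complements.

For $K$ large and $m\le\varepsilon^K$, the implicit function theorem gives a locally unique solution, with tame derivatives in $(\alpha,m)$. By uniqueness it is $\Pi_2$-invariant. Since $\ker\mathcal L$ is $\Pi_2$-odd, the equations along the kernel hold automatically.

Every solution described in (b) arises in this way. Its component $v$ is an eigenfunction of the real operator

$$H_m=-\varepsilon^2\Delta+|x|^2+\beta|u|^2+\gamma|v|^2 .$$

Thus $\|v\|_\Sigma\le\varepsilon^{-C}\sqrt m$, and $H_m$ is a small perturbation of $H$. It has two eigenvalues below $e_0+c_0$. Both are simple, because the ground state is, so $v$ is real up to a phase.

A small rotation and phase change make $u-u_0\perp\ker\mathcal L$. The equations then show that $u_1$ and $n_\perp$ are within $\varepsilon^{-C}m$ of (18), where uniqueness applies.

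The reduced energy is invariant under $\alpha\mapsto\alpha+\pi$ and $\alpha\mapsto\frac\pi2-\alpha$. It is therefore a smooth function of $s=\sin2\alpha\in[-1,1]$, and each $s$-derivative is controlled by two $\alpha$-derivatives. Its term of order $m^2$ is

$$\frac{m^2}4\Big[\gamma\langle n^2,n^2\rangle-2\beta^2\langle u_0n^2,\mathcal L^{-1}(u_0n^2)\rangle\Big].$$

Freezing the vortices omits the second term in this bracket. Lemma 4 gives

$$\mathcal E_{\rm red}=\mathcal E(u_0,0)+\frac m2\Big(\bar\lambda-\frac{\delta s}2\Big)+\frac{m^2}4\Big[\kappa\Big(1-\frac{s^2}2\Big)+\mathcal R(s,m)\Big], \tag{19}$$

where $\partial_s^j(m\partial_m)^k\mathcal R=o(1)$ uniformly for $j\le2$ and $k\le1$. Up to $\mathcal R$, this is the dimer energy of [22] with interaction $\kappa$.

The critical points in $\alpha$ are $s=1$ (IP), $s=-1$ (OOP), and the interior roots of

$$\delta+m(\kappa s-\partial_s\mathcal R)=0. \tag{20}$$

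The left side is strictly monotone in $s$ and positive at $s=\operatorname{sign}\kappa$. At $s=-\operatorname{sign}\kappa$ it decreases strictly in $m$, and it vanishes at a single value $m_c=(1+o(1))\delta/|\kappa|$.

So (20) has an interior root exactly when $m>m_c$. The root is unique and equals $s=-\delta/(\kappa m)+o(1)$. It leaves the endpoint linearly in $m-m_c$, which is a pitchfork in $\alpha$. The two resulting states have imbalance $\cos2\alpha+o(1)=\pm\sqrt{1-s^2}+o(1)$.

Both $\langle h_e^2,h_o^2\rangle$ and $\langle h_o^2,h_o^2\rangle$ tend to $I/2$. Hence (1) corresponds to the mass $(1+o(1))\delta/(\gamma I)$. This proves (6) and part (b).

The chemical potential is

$$\lambda=2\partial_m\mathcal E_{\rm red}=\bar\lambda-\tfrac12\delta s+\kappa m\big(1-\tfrac12s^2\big)+o(m). \tag{21}$$

At the OOP threshold this equals $\lambda_e+(\frac32+o(1))\delta$ for every $\kappa>0$, and the frozen model gives the same value. The quantitative test in [7] compared critical chemical potentials. At leading order, such a test cannot detect the error in the critical atom number.

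### C. Stability

Fix one of these solutions. Let $n'$ be the other normalized real low eigenfunction of $H_m$, with eigenvalue $\lambda'$. Set $b=\lambda'-\lambda$ and $e=(0,n')$.

First-order perturbation theory, (18) and Lemma 4 give $\lambda+\lambda'=2\bar\lambda+\kappa m+o(m)$. With (21),

$$b=\delta s-\kappa m(1-s^2)+o(m). \tag{22}$$

On the symmetric branches, the ground state of $H_m$ is even. So $b>0$ on the whole IP branch and $b<0$ on the whole OOP branch.

*Removing the symmetries.* The two phases and the rotation generate null vectors $U_1,U_2,U_3$ of $\mathcal Q$, with $\mathcal J(U_j,U_k)=0$. Let $\mathcal Z$ be the $L^2$-orthogonal complement of all $U_j$ and $iU_j$.

The nonzero eigenvalues of (3) are those of its restriction to $\mathcal Z$. Indeed, an eigenvector with $\nu\ne0$ is $\mathcal J$-orthogonal to the $U_j$, so it projects to a restricted eigenvector. Conversely, a restricted eigenvector has a residual $\mathcal J(\sum c_jU_j,\cdot)$, which is removed by adding $\nu^{-1}\sum c_jU_j$.

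Since $n'\perp v$ and both are even in $x_2$, the vectors $e$ and $ie$ lie in $\mathcal Z$. Their orthogonal complement $\mathcal Z'$ in $\mathcal Z$ is also $\mathcal J$-orthogonal to them.

Up to errors $O(\varepsilon^{-C}\sqrt m)$, the space $\mathcal Z'$ is $\mathcal Z_0\times\{h_\pm\}^\perp$, and $\mathcal Q$ on it is $Q\oplus(H-\lambda)$. On the first factor $\mathcal J=\varepsilon^{-2}J$, and on the second $H-\lambda\ge c$. By Lemma 3, $\mathcal Q|_{\mathcal Z'}$ has a tame inverse once $K$ is large.

*The tunneling eigenvalue.* For $|\nu|\le\varepsilon^C$ we can eliminate $\mathcal Z'$. Because $\mathcal Q(ie,\cdot)=b\langle ie,\cdot\rangle$ exactly, the remaining $2\times2$ determinant is

$$\nu^2+b\,a(\nu), \tag{23}$$

where $a(\nu)$ is the Schur complement in the direction $e$.

The transpose of $\mathcal Q-\nu\mathcal J$ is $\mathcal Q+\nu\mathcal J$. Hence $a$ is an analytic function of $\nu^2$ with real coefficients. The vector $e$ couples to $\mathcal Z'$ through $(2\beta uvn',2\gamma v^2n')$, so $da/d(\nu^2)=O(\varepsilon^{-C}m)$.

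For $K$ large, (23) therefore has exactly one root $\nu_T^2$ in this disc. It is real, and

$$\nu_T^2=-(1+o(1))\,b\,a(0).$$

To leading order, $vn'=\pm\frac12s\sqrt m\,(h_+^2-h_-^2)$. The last claim of Lemma 4 gives

$$a(0)=b+\frac{s^2m}4\big(4\gamma I-4\beta^2SI\big)+o(m)=b+\kappa ms^2+o(m). \tag{24}$$

On the symmetric branches, (22) and (24) give $a(0)=s\delta+\kappa m+o(m)$, while $b$ has the sign of $s$. On the asymmetric branch, (20) gives

$$b=-\kappa m(1+o(1)),\qquad a(0)=-\kappa m\,(1-s^2+o(1)).$$

These relations prove (7) and give $\nu_T^2$ the signs asserted in (c).

*Absence of other instabilities.* Consider the Hermitian forms $\mathcal Q_\omega=\mathcal Q-\mathrm i\omega\mathcal J$ on $\mathcal Z$, at $\omega_1=\varepsilon^2\ell$ and $\omega_2=4\varepsilon^2\ell$.

On $\operatorname{span}(e,ie)$ the $\mathcal J$ term dominates and contributes one negative direction. The higher bright modes contribute none. By Lemma 3, $\mathcal Q_{\omega_1}$ has three negative directions and $\mathcal Q_{\omega_2}$ has two, and both forms are nondegenerate.

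Thus $\mathcal Q_\omega$ has a kernel at some $\omega_V\in(\omega_1,\omega_2)$. This gives eigenvalues $\pm\mathrm i\omega_V$, the oscillation of the vortex pair.

For an eigenvector $U$ with eigenvalue $\nu$,

$$\mathcal Q_{\omega_2}(U,\cdot)=(\nu-\mathrm i\omega_2)\,\mathcal J(U,\cdot).$$

For two eigenvectors, $(\nu+\bar\nu')\mathcal J(U,\bar U')=0$, where the bar conjugates $\mathrm i$. Three facts follow.

- Eigenvectors with distinct eigenvalues in $\operatorname{Re}\nu\ge0$ are $\mathcal Q_{\omega_2}$-orthogonal.
- An eigenvector with $\operatorname{Re}\nu>0$ has $\mathcal Q_{\omega_2}(U,\bar U)=0$.
- For a pair $\pm\mathrm i\omega$ with $|\omega|<\omega_2$, one of the two conjugate eigenvectors has $\mathcal Q_{\omega_2}\le0$.

The vortex pair and the tunneling pair therefore supply two orthogonal nonpositive vectors. Any further eigenvalue with $\operatorname{Re}\nu>0$ would supply a third. A nondegenerate form with two negative directions has no three-dimensional nonpositive subspace. So $\nu_T$ is the only possible unstable eigenvalue, and the theorem is proved. ∎

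## V. Conclusions and Future Challenges

We have derived the bifurcation diagram and BdG stability of VB dipoles from the coupled Gross-Pitaevskii equations in the Thomas-Fermi limit. The stationary states and the tunneling eigenvalue are those of a Josephson dimer whose interaction is screened by the cores. A large vortex-component population does not remove this screening, because the bright solitons shrink together with the cores that hold them.

For the rubidium couplings, the scenario of [7] holds with a larger critical atom number. For $g_1g_2<S$ it is reversed. Since $S<1$, the reversal lies strictly inside the immiscible region $g_1g_2<1$.

The result is asymptotic and concerns small bright populations. It gives no error bar at the moderate atom numbers simulated in [7], and it does not connect the dipoles to the stripe states found there. The stability is spectral, and we have not shown that it is lost exactly at $m_c$. Our bounds on $S$ are also coarse, although (4) reduces its evaluation to three radial ordinary differential equations.

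Natural next problems are bright populations of order one, the balanced case $g_1g_2=S$, and the co-rotating pairs of [9], where screening may account for part of the fitted interaction.
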